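# The Critical Sampling Rate of Analog-to-Digital Compression for Lévy-Driven Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kipnis, Eldar and Goldsmith showed that the distortion-rate function of a Gaussian stationary signal can be attained from samples taken below the Nyquist rate. They suggested that the same principle may hold for non-Gaussian signals. We determine the critical sampling rate for a Gaussian signal plus a filtered Lévy noise with jumps. The noise is assumed to have a Brownian part or infinitely many jumps per unit time, together with mild regularity. At every positive bitrate, the critical rate is the measure of the union of two bands: the Gaussian band above the water level, and the entire passband through which the jumps enter. Hence a linear process of this class that can be sampled optimally below its Landau rate, at even one bitrate, must be Gaussian. The converse holds for all linear samplers and arbitrarily weak jumps, and does not require the distortion-rate function to be known.

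## I. INTRODUCTION

A digital representation of an analog signal is limited by its sampling rate $f_s$ and by its bitrate $R$. Kipnis, Eldar and Goldsmith [1], building on [2], studied the two limits together under the name analog-to-digital compression (ADX). For a Gaussian signal with power spectral density (PSD) $S$, they showed that the distortion-rate function (DRF) is attained as soon as $f_s$ reaches

$$f_R=\mu\{f:S(f)>\theta\}.\tag{1}$$

Here $\mu$ is Lebesgue measure and $\theta$ is the water level at bitrate $R$. This rate is typically below the Landau rate $\mu\{S>0\}$ [3], and it is finite even for signals that are not bandlimited.

The conclusion of [1] asks whether a bitrate constraint also lowers the required sampling rate for non-Gaussian signals, such as sparse ones. The difficulty is that such signals have no water-filling formula. When they have memory, neither the DRF nor the optimal test channel is known in general.

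We answer the question for the standard non-Gaussian model of a stationary signal, white Lévy noise passed through a filter [4]. We also allow an independent Gaussian component with PSD $S_Z$. If the noise has jumps and the filter has passband $F$, then under the assumptions of Section III,

$$f_R=\mu\big(F\cup\{S_Z>\theta\}\big).\tag{2}$$

So the principle of [1] holds on the bands that the jumps do not reach, and fails completely on the bands that they do. The size and frequency of the jumps play no role on $F$.

The reason is that jumps occasionally arrive in large bursts. A burst of $k$ jumps has energy of order $k^2$ and costs only $O(k\log k)$ bits to describe. Every good code therefore reproduces it, in all of its frequency components. We show that a code cannot be optimal if it responds to a burst in a direction that the sampler cannot see.

We now review related work. Wu and Verdú [5] determined sampling rates for the recovery of memoryless non-Gaussian sources with no bitrate constraint. Quantized random measurements of such sources were studied in [6]. Jalali and Maleki [7] showed that a compression code yields a recovery scheme from random measurements, with error comparable to the distortion of the code. Those are approximate guarantees, whereas $f_R$ concerns exact optimality. The compressibility of Lévy noises and jump processes was studied in [8]–[10], without a sampling constraint. The value of describing rare large coefficients is familiar from [11]. To our knowledge, the critical rate was not known for any of the non-Gaussian signals considered here.

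Our converse uses two classical ideas. One is cyclic monotonicity [12], applied to nearest-codeword maps. The other is the innovations representation of nonlinear filtering [13], in the form now called stochastic localization [14].

Section II explains the mechanism in finite dimensions. Section III defines the problem, Section IV states the results, and Section V concludes. Proofs are in the Appendix.

## II. A FINITE DIMENSIONAL PICTURE

Let $\hat X$ be an encoding of a random vector $X$ whose distortion is within $\eta$ of the best possible for its codebook size. Let $\hat X'$ be another random codeword from the same codebook, with the same law as $\hat X$. The two have equal energy, so

$$\mathbb E\langle X,\hat X'\rangle-\mathbb E\langle X,\hat X\rangle\le\eta/2.\tag{3}$$

Suppose that $X=\psi(z)+\xi g$, where $z,\xi$ are independent standard Gaussians and $\psi$ is a smooth curve. Suppose also that the sampler annihilates $g$, so that $\hat X=\Theta(z)$. Put $z'=z\cos\delta+\xi\sin\delta$ and $\hat X'=\Theta(z')$. The left side of (3) is then

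$$\delta\,\mathbb E[z\langle g,\hat X\rangle]+o(\delta).$$

An optimal code must therefore satisfy $\langle g,\mathbb E[z\hat X]\rangle=0$. In words, the response of the code to $z$ is orthogonal to the blind direction $g$.

For a Gaussian source, the response lies in the subspace above the water level, and the sampler may be blind to the rest. If $z$ instead controls a large burst, the response is close to the pulse shape of the burst. Bursts can occur at any time, and the translates of the pulse span the whole passband. No blind direction is then allowed in that band.

The Appendix carries this out with a number of bursts proportional to the time horizon, and with blind directions that are random and non-Gaussian.

## III. PROBLEM FORMULATION AND PRELIMINARIES

### A. Signal Model

We consider

$$X(t)=Z(t)+\int h(t-s)\,dL(s).\tag{4}$$

The process $L$ is a zero-mean Lévy process of finite variance, with Brownian coefficient $\sigma_0\ge0$ and Lévy measure $\nu$. It *has jumps* if $\nu\ne0$. The filter $h\neq0$ is real and satisfies $|\hat h(f)|^2\le C(1+|f|)^{-1-\alpha}$ for some $\alpha>0$. Its passband is $F=\{\hat h\ne0\}$. The process $Z$ is independent of $L$, zero-mean, stationary and Gaussian, with a bounded integrable PSD $S_Z$ that may be zero.

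**Definition 1.** The pair $(h,L)$ is *admissible* if one of the following holds.

- (A) $\sigma_0>0$ and $\int f^2|\hat h(f)|^2df<\infty$.
- (B) $\nu$ has a lower semicontinuous density, and either $\sigma_0>0$ or $\nu(\mathbb R)=\infty$.

Case (A) allows any jump law and includes all bounded bandlimited filters. Case (B) includes gamma, Laplace, normal inverse Gaussian and tempered stable noises, and jump diffusions with Gaussian jumps.

### B. Sampling and Encoding

Rates are in nats. Let $\mathcal H=L_2[0,T]$. A *sampler of rate $f_s$* consists of at most $f_sT$ random variables in the closed linear span of $\{X(t):t\in\mathbb R\}$. It may depend on $T$. This class contains the bounded linear samplers of [1], including filter banks and nonuniform sampling. By independence, each sample has the form

$$Y=Y_Z+\int u\,dL,\qquad u\in L_2(\mathbb R),\tag{5}$$

with $Y_Z$ in the closed linear span of $Z$.

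A *code* has at most $e^{RT}$ codewords in $\mathcal H$. Its output is $\hat X$ and its distortion is $T^{-1}\mathbb E\|X-\hat X\|^2$. Let $D_T(R)$ be the least distortion when the encoder sees $X$. Concatenating codes shows that

$$D(R)=\lim_T D_T(R)=\inf_T D_T(R)$$

exists and is convex. In particular, with $\sigma^2=\mathbb EX(0)^2$,

$$D(R+x)\ge D(R)-\sigma^2x/R\qquad(R>0,\ x\ge0).\tag{6}$$

Let $D(f_s,R)$ be the lower limit, as $T\to\infty$, of the least distortion over samplers of rate $f_s$ and encoders that see only the samples. The *critical sampling rate* is

$$f_R=\inf\{f_s:D(f_s,R)=D(R)\},\qquad\inf\emptyset=\infty.$$

Put $S_0=S_Z\mathbf 1_{F^c}$. If $S_0\ne0$, then $D$ is positive and tends to zero. We then define the *water level* as any $\theta>0$ for which $-2\theta$ is a subgradient of $D$ at $R$. If $S_0=0$, the value of $\theta>0$ is immaterial.

### C. Classical Results

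We use Itô calculus, the Gaussian water-filling formula, and the following facts.

**(F1)** [15] Let $\lambda_i$ be the eigenvalues of the covariance operator on $[0,T]$ of a process with bounded integrable PSD $S$. Then $T^{-1}\sum_i\varphi(\lambda_i)\to\int\varphi(S(f))df$ for continuous $\varphi$ with $\varphi(\lambda)=O(\lambda)$ at zero.

**(F2)** [16] Let $X$ be stationary and mixing, with finite variance and DRF $D$. Every random $\tilde X\in\mathcal H$ with $I(X|_{[0,T]};\tilde X)\le\rho T$ satisfies $\mathbb E\|X-\tilde X\|^2\ge TD(\rho)$. This is the source coding theorem.

**(F3)** [17] A density $e^{-v}$ on a convex subset of an affine space, with $\nabla^2v\succeq I$, has covariance at most $I$.

**(F4)** [13] Let $V$ be a finite dimensional random vector with finite fourth moment. Observe $O_s=s\Phi^*V+N_s$, where $N$ is an independent Brownian motion. The filtration may start with side information independent of $N$. Let $m_s$ and $C_s$ be the conditional mean and covariance of $V$. Then $\beta_s=O_s-\int_0^s\Phi^*m_r\,dr$ is a Brownian motion in this filtration, and $dm_s=C_s\Phi\,d\beta_s$.

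## IV. THE CRITICAL SAMPLING RATE

### A. Main Results

**Theorem 1.** Let $X$ be given by (4), where $(h,L)$ is admissible and $L$ has jumps. For every $R>0$,

$$f_R=\mu\big(F\cup\{f:S_Z(f)>\theta\}\big).$$

That is, $D(f_s,R)=D(R)$ when $f_s$ exceeds this value, and $D(f_s,R)>D(R)$ when $f_s$ is smaller.

Taking $Z=0$ gives a characterization of the Gaussian signals.

**Corollary 2.** Let $X=h*dL$ with $(h,L)$ admissible. If $X$ is not Gaussian, then $f_R$ equals the Landau rate $\mu(F)$ for every $R>0$.

The lower bound on the band $F$ needs no assumption on the rest of the signal beyond stationarity and independence.

**Theorem 3.** Let $(h,L)$ be admissible with jumps. Let $Z$ in (4) be any zero-mean, mean-square continuous, stationary process independent of $L$. Then $f_R\ge\mu(F)$ for every $R>0$.

The proof of the converse runs as follows. We split off $M$ small independent parts of the signal, each with finite Fisher information. Below the critical rate, the samples leave each part uncertain along a number of directions proportional to $T$ (Lemma 2).

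We then feed the encoder virtual samples that have the correct law but are slightly correlated with these uncertain parts. Averaging over the $M$ parts makes the relevant directions nearly deterministic. The change in distortion is governed by the response of the code in those directions (Lemma 3). A good code has a positive response, both on the strong Gaussian band (Lemma 1) and on bursts (Lemma 4). It could therefore be improved by a fixed amount, which is impossible if it is close enough to optimal.

### B. Examples

**Example 1 (triangular PSD).** Let $X$ have a triangular PSD on $[-W,W]$. In the Gaussian case, $f_R=2W\sqrt{1-D/\sigma^2}$ [1]. Now keep the PSD, but let the driving noise be Brownian motion plus Poisson impulses. Then $f_R=2W$ at every bitrate, however rare and small the impulses are.

**Example 2 (Gauss–Markov PSD).** Let $h(t)=e^{-t}\mathbf 1_{t\ge0}$. With Brownian input, $f_R$ is finite for every $R$ [1]. With Laplace input, no finite sampling rate attains the DRF at any positive bitrate.

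**Example 3 (a non-Gaussian signal sampled below its Landau rate).** Let $Z$ be Gauss–Markov, and add Laplace noise filtered to $[-W,W]$. The Landau rate is infinite, but $f_R=\max\{2W,\mu\{S_Z>\theta\}\}$ is finite.

### C. Discussion

By Theorem 3, the sub-Nyquist optimality in (1) is unstable. Adding an arbitrarily weak non-Gaussian component raises $f_R$ to at least the bandwidth of that component. When $\sigma_0>0$, the proof shows that this remains true even if the encoder is given all the jumps for free.

The theorems concern exact optimality. The gap $D(f_s,R)-D(R)$ that we obtain is uniform over samplers, but it is very small. A sampler designed for a Gaussian signal loses little when the added component is weak, even though the critical rate changes abruptly.

## V. CONCLUSIONS

For admissible Lévy-driven signals, a bitrate constraint lowers the required sampling rate only on the bands where the signal is Gaussian. The critical rate is given exactly by (2).

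We have not settled the case of a compound Poisson input with no Brownian part. Its rate of innovation is finite, so it cannot be split into arbitrarily many parts that each fill the band. The true size of the gap below $f_R$ also remains open, as do noisy observations and nonlinear samplers.

## APPENDIX: PROOFS

Norms and inner products of signals are those of $\mathcal H$ unless stated otherwise. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Constants $C,c>0$ may depend on the signal, $f_s$ and $R$. They do not depend on $T$, the sampler, the code, or the parameters $k,M,w,\delta,\eta$ below. Terms $o(T)$ are taken with these parameters fixed, and are uniform over samplers and codes.

A code is *$\eta$-good* if its distortion is at most $D(R)+\eta$, where $\eta\le1$. Such a code has $\mathbb E\|\hat X\|^2\le CT$. If $S_0=0$, delete every term below that involves $X_2$.

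### A. The Gaussian Band

Write $X=X_1+X_2$, where $X_2$ is Gaussian with PSD $S_0$, and $X_1$ is independent of it with spectrum in $F$. The process $X_1$ is mixing. Let $D_1,D_2$ be the two DRFs, with $D_1(0)$ read as $D_1(0+)$. Put

$$\mathcal L_i=\inf_\rho\{D_i(\rho)+2\theta\rho\},\qquad
\ell(x)=\begin{cases}x^2,&x^2\le\theta,\\ \theta+\theta\log(x^2/\theta),&x^2>\theta.\end{cases}$$

By water-filling, $\mathcal L_2=\int\ell(\sqrt{S_0})\,df$. This value is attained only at $R_\theta=\frac12\int\log^+(S_0/\theta)\,df$.

Let $K_1,K_2$ be the covariance operators on $\mathcal H$, and let $(\lambda_i,e_i)$ be the eigenpairs of $K_2$. Put $\zeta_i=\langle X_2,e_i\rangle/\sqrt{\lambda_i}$ and $\mathcal S=\{i:\lambda_i>\theta\}$, so that $|\mathcal S|\le CT$. Define $\Phi_2:\mathbb R^{\mathcal S}\to\mathcal H$ by

$$\Phi_2x=\sum_{i\in\mathcal S}(\lambda_i-\theta)\lambda_i^{-1/2}x_ie_i.$$

**Lemma 1.**

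(a) $D(R)=\min_{R_1+R_2=R}\{D_1(R_1)+D_2(R_2)\}$. The minimum has $R_2=R_\theta$, and $D(R)+2\theta R=\mathcal L_1+\mathcal L_2$.

(b) For an $\eta$-good code and a deterministic $\Gamma:\mathbb R^{\mathcal S}\to\mathcal H$ with $\|\Gamma\|\le C$,

$$\mathbb E\langle\hat X,\Gamma\zeta\rangle\ge\operatorname{tr}(\Phi_2^*\Gamma)-C\sqrt\eta\,T-o(T).$$

*Proof.* The two PSDs have disjoint supports, so Parseval's identity gives $\operatorname{tr}(K_1K_2)=o(T)$. Let $\Pi$ project onto the $e_i$ with $\lambda_i>x_T$, where $x_T\to0$ slowly. Then

$$\mathbb E\|\Pi X_1\|^2\le\operatorname{tr}(K_1K_2)/x_T=o(T).$$

Also $\mathbb E\|(I-\Pi)X_2\|^2=o(T)$ by (F1). Let $\zeta$ collect the coordinates retained by $\Pi$, and extend $\Gamma$ by zero. We have

$$RT\ge I(\zeta;\hat X)+I(X_1;\hat X\mid\zeta).$$

For $|\epsilon|\le1$, split $X+\epsilon\Gamma\zeta-\hat X$ along $I-\Pi$ and $\Pi$. For the first part, apply (F2) given $\zeta$, with reproduction $(I-\Pi)(\hat X-\epsilon\Gamma\zeta)$. For the second, apply water-filling to the Gaussian vector $A\zeta$, where $A=\operatorname{diag}(\sqrt{\lambda_i})+\epsilon\Pi\Gamma$. This gives

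$$\mathbb E\|X+\epsilon\Gamma\zeta-\hat X\|^2+2\theta RT\ge T\mathcal L_1+\sum_i\ell(s_i(A))-o(T),$$

where the $s_i(A)$ are singular values.

The function $\ell(x)+x^2$ is even and convex. Hence $\sum_i\ell(s_i(A))+\|A\|_2^2$ is convex in $A$. Its tangent inequality at $\epsilon=0$, together with (F1), yields

$$\mathbb E\|X+\epsilon\Gamma\zeta-\hat X\|^2+2\theta RT\ge T(\mathcal L_1+\mathcal L_2)+2\epsilon\Delta-\epsilon^2\|\Gamma\|_2^2-o(T).\tag{7}$$

Here $\Delta=\sum_{i\in\mathcal S}\theta\lambda_i^{-1/2}\langle\Gamma_i,e_i\rangle$, and $\Gamma_i$ is the $i$th column of $\Gamma$.

For $\Gamma=0$, this argument holds with any positive number in place of $\theta$. It shows that $D$ lies above every supporting line of the convex function given by the minimum in (a). For the reverse inequality, encode $X_1$ and $X_2$ separately with centroid codebooks, whose errors are independent and centered. This proves the formula for $D(R)$. At the minimizing split each part attains its $\mathcal L_i$, which proves the rest of (a).

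For (b), expand the square in (7), use (a), and take $\epsilon=-\sqrt\eta$. We obtain

$$\mathbb E\langle X-\hat X,\Gamma\zeta\rangle\le\Delta+C\sqrt\eta\,T+o(T).$$

Finally, $\mathbb E\langle X,\Gamma\zeta\rangle-\Delta=\operatorname{tr}(\Phi_2^*\Gamma)$. ∎

### B. Achievability in Theorem 1

Let $f_s>\mu(F\cup\{S_0>\theta\})$, and let $X'$ be $X$ filtered to this band. Take the first $\lfloor f_sT\rfloor$ Karhunen–Loève coefficients of $X'$ on $[0,T]$ as samples. By (F1), they determine $X'$ up to mean squared error $o(T)$.

Form the sum of a codebook for $X_1$ at rate $R-R_\theta$ and a codebook for $X'-X_1$ at rate $R_\theta$. Encode the estimate of $X'$ by its nearest codeword. The remainder $X-X'$ is centered and independent of $X'$. The limiting distortion is therefore at most

$$D_1(R-R_\theta)+\int\min\{S_0,\theta\}\,df=D(R),$$

by Lemma 1(a). If $R=R_\theta$, move an arbitrarily small rate to $X_1$.

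### C. Hidden Variables

From now on, fix $f_s<\mu(F)+\mu\{S_0>\theta\}$ and a sampler of rate $f_s$. We realize the signal on an enlarged probability space. We repeatedly use the fact that splitting $\nu$ or $\sigma_0^2$ splits $L$ into independent Lévy processes.

**Bursts.** Choose a finite nonzero measure $\nu_1\le\nu$, of total mass $m_1$.

- In case (B), let $\nu_1$ be a multiple of Lebesgue measure on an interval $[b-2d,b+2d]$, with $\nu_1\le\nu/2$.
- In case (A), let $\nu_1$ be the restriction of $\nu$ to a compact interval avoiding zero.

Put $n=\lfloor T\rfloor-1$ and $t_j=t_0+j$ for $0\le j<n$. The offset $t_0\in[0,1)$ is chosen in Lemma 2. A *burst* in $[t_j,t_j+1)$ consists of $k\ge2$ jumps, generated from a standard Gaussian $z_j$ and independent marks.

- In case (B), the jump times are uniform on the interval. The amplitudes are $b_r+d\tanh z_j$, with $b_r$ uniform on $[b-d,b+d]$.
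- In case (A), the amplitudes have law $\nu_1/m_1$. The times are uniform on the middle half of the interval, and are all shifted by $\frac14\tanh z_j$.

In both cases the burst has density at most $2^k$ with respect to $k$ independent jumps of the $\nu_1$-process. Set

$$p=2^{-k}e^{-m_1}m_1^k/k!,\qquad\text{so that}\qquad pk\le\tfrac12,\quad\log(1/p)\le Ck\log k.$$

We may thus generate the $\nu_1$-process on each interval using an independent flag $\chi_j\sim\mathrm{Bernoulli}(p)$. If $\chi_j=1$, the configuration is a burst. Otherwise it is drawn from the complementary law, independently of $z_j$.

Let $\psi_j(z_j)$ be the burst filtered by $h$. It is continuously differentiable in $z_j$ as an $L_2(\mathbb R)$-valued function, with derivative bounded by $Ck$. Moreover,

$$\mathbb E[z_j\psi_j(z_j)]=k\,\phi(\cdot-t_j),\qquad\phi=h*\kappa,\tag{8}$$

where $\kappa$ is bounded, supported in $[0,1]$, and independent of $k$. In case (B), $\kappa$ is a positive constant on $[0,1]$. In case (A), its first moment is nonzero. So $\hat\kappa$ is a nonzero entire function, and $\hat\phi\ne0$ almost everywhere on $F$.

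Define $\Phi_1x=\sum_jx_j\phi(\cdot-t_j)$, and let $\Phi=(\Phi_1,\Phi_2):\mathbb R^n\oplus\mathbb R^{\mathcal S}\to\mathcal H$.

**Cells.** Choose $B<\infty$, a set $F'\subset F\cap[-B,B]$ on which $|\hat\phi\hat h|$ is bounded below, and $\theta'>\theta$, such that $\mu(F')+\mu\{S_0>\theta'\}>f_s$. Then choose $\tau,\gamma>0$ so small that $2\pi B\tau<1$ and

$$(1-\gamma)(1-2\pi B\tau)^2\mu(F')+\mu\{S_0>\theta'\}>(1+2\pi B\tau)^2f_s.\tag{9}$$

The *cells* are the intervals $[i\tau,(i+1)\tau)$ contained in $[0,T]$.

**Smooth parts.** For each $M$ and all sufficiently small $w>0$, the remaining noise contains the summand

$$w\sum_{l=1}^M\sum_i\xi_{l,i}\pi_{l,i}.$$

Each $\pi_{l,i}$ is either zero or a probability measure on cell $i$, and it is nonzero with probability at least $1-\gamma$. The families $(\pi_{l,i})_i$ are i.i.d. in $l$. The $\xi_{l,i}$ are i.i.d. and independent of all the other variables. We verify this in two cases.

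If $\sigma_0>0$, split off $M$ independent Brownian motions of variance $w^2/\tau$ per unit time. On each cell, separate the increment from the bridge. Then $\xi_{l,i}$ is standard Gaussian, and $\pi_{l,i}$ is the uniform law on the cell.

If $\sigma_0=0$, let $q(x)=\cos^2(\pi x/2)$ on $[-1,1]$, and $q_w(x)=q(x/w)/w$. The density of $\nu/2$ is lower semicontinuous with infinite mass. It therefore dominates continuous, compactly supported functions $\varrho\ge0$ of arbitrarily large mass. By uniform continuity, $(\varrho-x)_+*q_w\le\varrho$ for each $x>0$ and all small $w$.

Choose $\varrho$ and $x$ so that $(\varrho-x)_+$ has mass at least $M\tau^{-1}\log(1/\gamma)$. Split the compound Poisson process with Lévy density $(\varrho-x)_+*q_w$ into $M$ i.i.d. copies. Their amplitudes have the form $b'+w\xi$, with $\xi\sim q$ independent of $b'$. Let $\pi_{l,i}$ be the point mass at the first jump of copy $l$ in cell $i$, and let $\xi_{l,i}$ be its $\xi$. If there is no such jump, set $\pi_{l,i}=0$ and draw a dummy $\xi_{l,i}$.

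We split the strong Gaussian coordinates in the same way. Taking $Mw^2\le1/2$, write

$$\zeta_i=z_i/\sqrt2+w\sum_l\xi'_{l,i}+\zeta_i^0,\qquad i\in\mathcal S.$$

The terms are independent Gaussians, and $z_i,\xi'_{l,i}$ are standard.

Let $\xi_l$ collect the $\xi_{l,i}$ and $\xi'_{l,i}$. Its coordinates are independent. Each has a density $e^{-v}$ with $v''\ge1$ and Fisher information at most $\pi^2$. Let $z\in\mathbb R^n\oplus\mathbb R^{\mathcal S}$ collect the $z_j$ and $z_i$. On $[0,T]$ we now have

$$X=X_0+w\sum_{l=1}^MV_l+W(z),\qquad V_l=E_l\xi_l,\tag{10}$$

where

$$E_l(a,a')=\sum_ia_i\,h*\pi_{l,i}+\sum_{i\in\mathcal S}a'_i\sqrt{\lambda_i}\,e_i,$$

$$W(z)=\sum_j\chi_j\psi_j(z_j)+\sum_{i\in\mathcal S}\sqrt{\lambda_i/2}\,z_ie_i.$$

The term $X_0$ depends on neither $z$ nor the $\xi_l$.

Fix Borel versions of the functions $u$ in (5). The vector $\xi_l$ contributes $wA_l\xi_l$ to the samples. The matrix $A_l$ has at most $f_sT$ rows, and is a function of $(\pi_{l,i})_i$ that is the same for every $l$.

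Let $\mathcal I$ be generated by all the variables other than $z$ and the $\xi_l$, together with the vectors $A_l\xi_l$. Then $z$ is independent of $\mathcal I$ and the $\xi_l$. Every code based on the samples has the form

$$\hat X=\Theta(\mathcal I,z).$$

### D. What the Samples Miss

**Lemma 2.** We have $\|E_l\|\le C$ and $\|\Phi\|\le C$. For all large $T$, the offset $t_0$ can be chosen so that

$$\mathbb E\operatorname{tr}\big(\Phi^*\operatorname{Cov}(V_l\mid\mathcal I)\Phi\big)\ge cT.$$

*Proof.* Drop the index $l$. For a function $g$ and a cell $I$,

$$\sup_I|g|\le\tau^{-1/2}\|g\|_{L_2(I)}+\tau^{1/2}\|g'\|_{L_2(I)}.$$

Apply this to functions with spectrum in $[-B',B']$. Summing over cells, modulating and using duality gives

$$\tau\int_{f_0-B'}^{f_0+B'}\Big|\sum_ia_i\hat\pi_i(f)\Big|^2df\le(1+2\pi B'\tau)^2|a|^2\tag{11}$$

for every $f_0$. Summing (11) over unit frequency intervals and using the decay of $\hat h$ bounds $\|E\|$. The bound on $\|\Phi\|$ follows because $\hat h$, $S_0$ and $\kappa$ are bounded.

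Let $P$ be the orthogonal projection onto the kernel of the sample matrix $A_l$. Put $\phi_t=\phi(\cdot-t)$. Define two operators into $L_2(\mathbb R)\oplus\mathbb R^{\mathcal S}$:

$$G(a,a')=\Big(t\mapsto\mathbf 1_{[0,n]}(t)\langle\phi_t,E(a,a')\rangle,\ \ \Phi_2^*E(a,a')\Big),$$

$$G_0(a,a')=\Big(t\mapsto\big\langle\phi_t,\textstyle\sum_ia_i\,h*\pi_i\big\rangle_{L_2(\mathbb R)},\ \ \big((\lambda_i-\theta)a_i'\big)_i\Big).$$

We claim that $\|G-G_0\|_2^2=o(T)$, uniformly in the $\pi_i$. Let $\|\cdot\|_{\rm out}$ be the $L_2$ norm outside $[0,T]$. Both

$$\sum_i\|h*\pi_i\|_{\rm out}^2\qquad\text{and}\qquad\int_0^n\|\phi_t\|_{\rm out}^2\,dt$$

are $o(T)$, since they sum the tails of fixed $L_2$ functions. The first controls the change of inner product from $\mathcal H$ to $L_2(\mathbb R)$. The restriction to $t\in[0,n]$ costs $o(T)$ by the same tail argument, applied to $t\mapsto\langle\phi_t,h\rangle_{L_2(\mathbb R)}$.

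For the two cross blocks, note that a function $g\in L_2(\mathbb R)$ with spectrum in $F$ annihilates $X_2$ on the whole line. Therefore

$$\langle g,K_2g\rangle\le\|S_0\|_\infty\|g\|_{\rm out}^2.$$

Apply this to $g=\phi_t$ and to $g=h*\pi_i$, using $\Phi_2\Phi_2^*\preceq K_2$. This proves the claim.

By Plancherel's theorem, $|G_0(a,a')|^2\ge c|Q(a,a')|^2$, where

$$|Q(a,a')|^2=\tau\int_{F'}\Big|\sum_ia_i\hat\pi_i\Big|^2df+\sum_{\lambda_i>\theta'}(a_i')^2.$$

By (11), $\|Q\|\le1+2\pi B\tau$. If $\pi_i\ne0$, then $|\hat\pi_i|\ge1-2\pi B\tau$ on $F'$. Together with (F1), this shows that $T^{-1}\mathbb E\|Q\|_2^2$ is at least the left side of (9), up to $o(1)$. Since $I-P$ has rank at most $f_sT$,

$$\mathbb E\|QP\|_2^2\ge\mathbb E\|Q\|_2^2-f_sT(1+2\pi B\tau)^2\ge cT.$$

Hence $\mathbb E\|GP\|_2^2\ge cT$. Now $\|GP\|_2^2$ is the average of $\|\Phi^*EP\|_2^2$ over $t_0\in[0,1)$. So some offset satisfies $\mathbb E\|\Phi^*EP\|_2^2\ge cT$.

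It remains to apply the Cramér–Rao argument. Condition on the $\pi_i$, and let $y$ be a row of $\Phi^*E$. Let $U$ be the negative derivative of the log-density of $\xi$ in the direction $Py$. Integration by parts gives

$$\mathbb E[U\langle y,\xi\rangle]=|Py|^2,\qquad\mathbb EU^2\le\pi^2|Py|^2.$$

Also, $U$ is orthogonal to every square-integrable function of $A_l\xi$, because such a function is constant along $Py$. By Cauchy–Schwarz,

$$\mathbb E\operatorname{Var}(\langle y,\xi\rangle\mid A_l\xi)\ge|Py|^2/\pi^2.$$

Summing over the rows and averaging over the $\pi_i$ completes the proof. ∎

### E. Virtual Samples

**Lemma 3.** There is a deterministic operator $\Gamma=(\Gamma_1,\Gamma_2):\mathbb R^n\oplus\mathbb R^{\mathcal S}\to\mathcal H$ with

$$\|\Gamma\|\le C,\qquad\operatorname{tr}(\Phi_i^*\Gamma_i)\ge0\ \ (i=1,2),\qquad\operatorname{tr}(\Phi^*\Gamma)\ge cT,$$

and with the following property. For every $\eta$-good code based on the samples and every $\delta\in(0,\frac12]$, there is a random codeword $\hat X'$ with the law of $\hat X$ such that

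$$\mathbb E\langle X,\hat X'\rangle-\mathbb E\langle X,\hat X\rangle\ge w\sqrt\delta\Big(\sqrt M\,\mathbb E\langle\hat X,\Gamma z\rangle-CT\Big)-\sqrt\delta\,\omega_k(\delta)T.\tag{12}$$

Here $\omega_k(\delta)\to0$ as $\delta\to0$, and $\omega_k$ does not depend on $T$, $M$ or $w$.

*Proof.* **The operator.** Observe $O^l_s=s\Phi^*V_l+N^l_s$ for $0\le s\le1$, with independent Brownian motions $N^l$. Let $\mathcal F_s$ be generated by $\mathcal I$ and these observations up to time $s$. Let $m^l_s$ and $C^l_s$ be the conditional mean and covariance of $V_l$.

Given $\mathcal F_s$, the $\xi_l$ are independent. Each has its prior law restricted to an affine space and multiplied by a Gaussian likelihood. By (F3), $\|C_s^l\|\le C$. The operator $C_s^l$ depends only on the data of part $l$, so these operators are i.i.d. in $l$. Write $\bar C_s$ for their mean.

By (F4), there are independent $\mathcal F_s$-Brownian motions $\beta^l$ with $dm_s^l=C_s^l\Phi\,d\beta_s^l$. The Itô isometry gives

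$$\frac d{ds}\operatorname{tr}(\Phi^*\bar C_s\Phi)=-\mathbb E\|\Phi^*C^1_s\Phi\|_2^2\ge-C\operatorname{tr}(\Phi^*\bar C_s\Phi).$$

By Lemma 2, this trace stays above $cT$ on $[0,1]$. Thus

$$\Gamma=\int_0^1\bar C_s\Phi\,ds$$

has the three stated properties.

**The codeword.** Put

$$\beta=M^{-1/2}\sum_l\beta^l,\qquad z'=\sqrt{1-\delta}\,z+\sqrt\delta\,\beta_1,\qquad\hat X'=\Theta(\mathcal I,z').$$

The vectors $z$ and $\beta_1$ are independent standard Gaussians, independent of $\mathcal I$. Hence $(\mathcal I,z')$ and $(\mathcal I,z)$ have the same law. By (10), the left side of (12) equals

$$w\sum_l\mathbb E\langle V_l-m_0^l,\hat X'\rangle+\mathbb E\langle W(z)-W(z'),\hat X'\rangle.\tag{13}$$

**The first term.** Average $\hat X'$ over $z$. The result is a bounded smooth function of $\beta_1$, with parameters in $\mathcal I$. Itô's formula and Gaussian integration by parts in $z$ give

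$$\mathbb E[\hat X'\mid\mathcal F_1]=\mathbb E[\hat X'\mid\mathcal I]+\int_0^1J_s\,d\beta_s,\qquad
J_s=\sqrt{\tfrac\delta{1-\delta}}\ \mathbb E[\hat X'z^{\mathsf T}\mid\mathcal F_s].$$

Bessel's inequality gives $\mathbb E\|J_s\|_2^2\le C\delta T$. Since $\mathbb E[z\mid\mathcal I,z']=\sqrt{1-\delta}\,z'$, we also have

$$\mathbb EJ_s=\sqrt\delta\,\mathbb E[\hat Xz^{\mathsf T}].$$

The vector $z$ is independent of $\mathcal F_1$ and the $V_l$. So the sum over $l$ in (13) is a covariance of stochastic integrals:

$$\sum_l\mathbb E\langle V_l-m_0^l,\hat X'\rangle=M^{-1/2}\sum_l\int_0^1\mathbb E\operatorname{tr}\big(J_s^*C_s^l\Phi\big)\,ds.$$

Replacing each $C^l_s$ by $\bar C_s$ gives exactly $\sqrt{M\delta}\,\mathbb E\langle\hat X,\Gamma z\rangle$. By independence, and because $\Phi$ has at most $CT$ columns,

$$\mathbb E\Big\|M^{-1/2}\sum_l(C_s^l-\bar C_s)\Phi\Big\|_2^2\le CT.$$

The error of this replacement is therefore at most $C\sqrt\delta\,T$.

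**The second term.** Given $\mathcal I$, the function $W$ is a sum of at most $CT$ functions of distinct coordinates of $z$. Let $g$ be one of them, with orthonormal Hermite coefficients $g_r$. Then $\sum_rr\|g_r\|^2=\mathbb E\|g'\|^2<\infty$. The variable $\mathbb E[g(z)\mid\mathcal I,z']-g(z')$ is centered, with mean square

$$\sum_r\big(1-(1-\delta)^{r/2}\big)^2\|g_r\|^2\le\delta\sum_rr\min\{1,r\delta\}\|g_r\|^2.$$

After averaging over the marks, this is $o(\delta)$ by dominated convergence. The bound is uniform over coordinates. Indeed, bursts on the whole line are translates of one another in law, and the remaining functions are linear with bounded slope.

Given $\mathcal I$, these centered variables are independent. Their sum thus has mean square $T\,o(\delta)$. By Cauchy–Schwarz, the second term of (13) is at most $\sqrt\delta\,\omega_k(\delta)T$ in absolute value. ∎

### F. Good Codes Follow Bursts

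**Lemma 4.** Let the code be based on the samples and $\eta$-good, with $\eta\le p$. Let $\Gamma_1:\mathbb R^n\to\mathcal H$ be deterministic with $\|\Gamma_1\|\le C$. Then

$$\mathbb E\langle\hat X,\Gamma_1(z_j)_j\rangle\ge pk\operatorname{tr}(\Phi_1^*\Gamma_1)-Cp\sqrt{\log(1/p)}\,T-o(T).$$

*Proof.* Round each $z_j$ independently to an adjacent integer $\tilde z_j$, with conditional mean $z_j$. Put $v_j=\chi_j\tilde z_j$. The $v_j$ are i.i.d., with $\mathbb E|v_j|\le p$ and $\mathbb Ev_j^2\le2p$.

When $\chi_j=0$, the signal does not depend on $z_j$. The quantity to be bounded therefore equals $\mathbb E\langle\hat X,\Gamma_1v\rangle$. By (8) and (10),

$$\mathbb E\langle X,\Gamma_1v\rangle=pk\operatorname{tr}(\Phi_1^*\Gamma_1).$$

Let $\mathcal A$ be the event $\sum_j|v_j|\le2pn$. Its probability tends to one, and it allows at most $\exp(Cp\log(1/p)T)$ values of $v$. For fixed $x>0$, the reproduction $\hat X+x\Gamma_1v\mathbf 1_{\mathcal A}$ lies in a codebook of rate $R+Cp\log(1/p)$. It cannot do better than nearest-codeword encoding with that codebook. By (6),

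$$\mathbb E\|X-\hat X-x\Gamma_1v\mathbf 1_{\mathcal A}\|^2\ge T\big(D(R)-Cp\log(1/p)\big).$$

Expand the square, using $\eta\le p$ and $\mathbb E\|\Gamma_1v\|^2\le CpT$. With $x=\sqrt{\log(1/p)}$ we obtain

$$\mathbb E\big[\langle X-\hat X,\Gamma_1v\rangle\mathbf 1_{\mathcal A}\big]\le Cp\sqrt{\log(1/p)}\,T.$$

The complement of $\mathcal A$ contributes $o(T)$, by Cauchy–Schwarz and $\mathbb E|v|^4=O(T^2)$. ∎

### G. The Converse in Theorem 1

Suppose that a code based on the samples is $\eta$-good, with $\eta\le p$. Take $\Gamma$ from Lemma 3.

For $i\in\mathcal S$, the code depends on $z_i$ only through $\zeta_i$. Hence $\mathbb E[z_i\hat X]=\mathbb E[\zeta_i\hat X]/\sqrt2$. Combine Lemmas 1(b) and 4, using $pk\le1/\sqrt2$ and the trace bounds of Lemma 3. This gives

$$\mathbb E\langle\hat X,\Gamma z\rangle\ge pT\big(ck-C\sqrt{k\log k}\big)-C\sqrt\eta\,T-o(T).\tag{14}$$

We now fix the parameters in order.

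1. Choose $k$ so that $ck-C\sqrt{k\log k}\ge3$. This fixes $p$.
2. Choose $M$ so that $p\sqrt M\ge C+1$, with the constant $C$ of (12).
3. Choose $w>0$ as allowed in Appendix C.
4. Choose $\delta$ so that $\omega_k(\delta)\le w/2$.
5. Choose $\eta>0$ so that $\eta\le p$, $C\sqrt\eta\le p$ and $\eta<w\sqrt\delta$.

None of these choices depends on $T$, the sampler or the code.

For large $T$, (14) is at least $pT$. So (12) is at least $w\sqrt\delta\,T/2$. Since $\hat X'$ and $\hat X$ have the same law,

$$\mathbb E\|X-\hat X'\|^2\le\mathbb E\|X-\hat X\|^2-w\sqrt\delta\,T<TD(R).$$

But $\hat X'$ takes values in a codebook of rate $R$, so the left side is at least $TD_T(R)\ge TD(R)$. This is a contradiction.

Thus, for large $T$, no code based on samples of rate $f_s$ is $\eta$-good. It follows that $D(f_s,R)\ge D(R)+\eta$. Together with Appendix B, this proves Theorem 1, and hence Corollary 2. ∎

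### H. Proof of Theorem 3

Take $\mathcal S=\emptyset$ and include all of $Z$ in $X_0$ and $\mathcal I$. Lemma 1 is then not needed. Appendices C–G use only the independence of $Z$ from $L$, the representation (5), and the properties of $D$ in Section III-B. These hold for every $Z$ allowed in the theorem. Hence $D(f_s,R)>D(R)$ whenever $f_s<\mu(F)$. ∎
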